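\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\tc}{\tilde{c}}
\newcommand{\vbeta}{\vec{\beta}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{A Short Stability Proof For Epidemic Population Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Martins, Cert\'orio and La that their dynamic payoff mechanism drives an SIRS epidemic, coupled to a population of strategic agents, to the optimal endemic equilibrium. The difficulty is that the natural Lyapunov function does not bound the mechanism's state. We show by one compactness argument that, once this state is large, its magnitude can increase by at most a fixed multiple of the decrease in the Lyapunov function. The state is therefore bounded, and the usual invariance argument finishes the proof. We obtain the theorem in full, together with an anytime bound on the rewards. An example shows that the one nonstandard hypothesis on the agents' revision protocol cannot be removed.
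\end{abstract}

\section{Introduction}

This article has two aims: {\bf (i)}~We give a simpler, self-contained proof of the main theorem of Martins, Cert\'orio and La~\cite[Theorem~1]{MCL}, which concerns a planner who offers rewards to influence the transmission rate of an epidemic. {\bf (ii)}~We show what the central step of that proof yields, namely a bound on the rewards, and why its hypothesis is needed. The model and the payoff mechanism are those of~\cite{MCL}.

\subsection{Evolutionary Dynamics Model (EDM)}

The agents choose among $n\geq2$ strategies. The shares of the strategies form the \emph{population state} $x$, a point of the simplex $\mathbb{X}:=\{x\in[0,1]^n \mid \sum_i x_i=1\}$. Given rewards $r$ and intrinsic costs $c$ in $\mathbb{R}^n$, the payoff vector is $p:=r-c$, and $x$ obeys~\cite{Sandholm}:
\begin{equation}\tag{EDM}
\dot x=\cV(x,p),\qquad \cV_i(x,p):=\sum_{j\neq i}\big(x_j\cT_{ji}(x,p)-x_i\cT_{ij}(x,p)\big).
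\end{equation}
The \emph{revision protocol} $\cT:\mathbb{X}\times\mathbb{R}^n\to\mathbb{R}_{\geq0}^{n\times n}$ is bounded and Lipschitz continuous.

\subsection{Epidemic Population Game (EPG)}

A vector $\vbeta\in\mathbb{R}^n$ determines the transmission rate $\cB:=\vbeta'x$. The infectious fraction $I$, the recovered fraction $R$ and the scalar state $q$ of the payoff mechanism evolve by:
\begin{equation}\tag{EPG}
\dot I=\big(\cB(1-I-R)-\sigma\big)I,\qquad \dot R=\gamma I-\omega R,\qquad \dot q=G(I,R,x),\qquad r=H(q).
\end{equation}
Here $\omega>0$ and $\sigma\geq\gamma>0$, the difference $\sigma-\gamma$ being the birth rate. We write $z:=(I,R,x)$ and $\cY:=(z,q)$. These range over
\[
\mathbb{D}:=\{(I,R,x)\mid I>0,\ R\geq0,\ I+R\leq1,\ x\in\mathbb{X}\},\qquad \mathbb{Y}:=\mathbb{D}\times\mathbb{R}.
\]

\subsection{Problem formulation and paper structure}

Throughout, $\sigma<\vbeta_1<\dots<\vbeta_n$, $c_1>\dots>c_n$ and $\tc_i:=c_i-c_n$. With $\eta:=\omega/(\omega+\gamma)$, the endemic equilibrium for a constant rate $\cB$ is
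\[
\hat I:=\eta\Big(1-\frac{\sigma}{\cB}\Big),\qquad \hat R:=(1-\eta)\Big(1-\frac{\sigma}{\cB}\Big).
\]
For a budget $c^*\in(0,\tc_1)$, the least affordable transmission rate is
\begin{equation}\label{eq:LP}
\beta^*:=\min\{\vbeta'x\mid \tc'x\leq c^*,\ x\in\mathbb{X}\},
\end{equation}
and $(I^*,R^*)$ denotes the value of $(\hat I,\hat R)$ at $\cB=\beta^*$.

\medskip
\noindent{\bf Main Problem:} Show, as directly as possible, that the maps $G$ and $H$ of~\cite{MCL} make every solution approach a set of equilibria on which $(I,R,\cB)=(I^*,R^*,\beta^*)$.

\medskip
\noindent{\bf Paper structure:} Earlier proofs, and what we take from them, are discussed in \S\ref{sec:prior}. The hypotheses, the Lyapunov function and Theorem~\ref{thm:main} are in \S\ref{sec:solution}. The bound on the rewards and the example are in \S\ref{sec:bounds}, and \S\ref{sec:conclusions} concludes. Appendix~\ref{sec:proof} proves the theorem.

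\section{Motivation and comparison to prior work}\label{sec:prior}

Fox and Shamma~\cite{FS} introduced $\delta$-passivity, building on the Lyapunov functions of Hofbauer and Sandholm~\cite{HS}. Martins et al.~\cite{MCL} combined it with a variant of the SIRS Lyapunov function of O'Regan et al.~\cite{ORegan}. The resulting function need not have bounded sublevel sets, and much of their proof goes to bounding $q$. They apply Barbalat's lemma twice, after verifying uniform continuity along the solution. They then combine an $\epsilon$--$\delta$ lemma on approximate best responses with three successive waiting times to trap $q$ in an interval. Finally, they construct an accumulation point at which the Lyapunov function vanishes. (All our comparisons are with the January 2022 arXiv version.)

Later work treats other models or other mechanisms. Cert\'orio et al.~\cite{CML} allow deaths from the disease, and Park et al.~\cite{PCML} consider perturbed best response dynamics. The closest to our argument is the paper of Cert\'orio, Martins, La and Arcak~\cite{CMLA}, which has a short proof by the invariance principle for a redesigned mechanism. There, a damping term in the equation for $q$ makes boundedness automatic, and positive correlation replaces the scaling hypothesis~\eqref{eq:scale} below. That proof does not cover the undamped mechanism of~\cite{MCL}, for which the same replacement makes the theorem false (Proposition~\ref{prop:example}).

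From~\cite{MCL} we take the Lyapunov function and the idea of dividing the payoff by $|q|$, so that a large $|q|$ favors an extreme strategy. Writing $G$ as a negative gradient is explicit in~\cite{CMLA}, and our last step is LaSalle's argument~\cite{LaSalle}, as it is there. Using an auxiliary function whose derivative has a sign where the dissipation vanishes goes back to Matrosov~\cite{Matrosov}; see also~\cite{TLPP}.

Our contribution is the pointwise inequality~\eqref{eq:key}, in which the auxiliary function is $|q|$. It holds from time zero, so no convergence has to be proved before $q$ is bounded. This removes both uses of Barbalat's lemma, the estimates they require, the best response lemma and the waiting times. No result of~\cite{MCL} is assumed.

\section{A Solution to Main Problem}\label{sec:solution}

\subsection{The optimal population state $x^*$}

\begin{assumption}\label{as:cost}
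The ratios $(c_i-c_{i+1})/(\vbeta_{i+1}-\vbeta_i)$, $1\leq i\leq n-1$, are strictly decreasing in $i$.
\end{assumption}

\begin{definition}
The budget is in {\bf Case~I} if $\tc_{i^*+1}<c^*<\tc_{i^*}$ for some $i^*$, and in {\bf Case~II} if $c^*=\tc_{i^*}$ for some $i^*$.
\end{definition}

\begin{remark}\label{rem:xstar}
Under Assumption~\ref{as:cost}, we have $\vbeta_1<\beta^*<\vbeta_n$, and~\eqref{eq:LP} has a unique minimizer $x^*$. Its support $J$ is $\{i^*,i^*+1\}$ in Case~I and $\{i^*\}$ in Case~II.
\end{remark}

To see this, let $f$ interpolate linearly between consecutive points $(\vbeta_i,\tc_i)$. Its slopes are negative and strictly increasing. By Jensen's inequality, a feasible $x$ satisfies $f(\vbeta'x)\leq\tc'x\leq c^*$, so $\vbeta'x\geq f^{-1}(c^*)\in(\vbeta_1,\vbeta_n)$. Equality holds precisely when $\tc'x=c^*$ and the support of $x$ lies in a pair of consecutive indices. Exactly one $x$ has both properties, and its support is as stated.

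\subsection{The maps $G$ and $H$}

For parameters $\upsilon>0$ and $\rho^*>0$, the mechanism of~\cite{MCL} is
\begin{align}
G(z)&:=\hat I-I+\eta\ln\frac{I}{\hat I}+\frac{\cB}{\gamma}(R-\hat R)(1-\eta-R)+\upsilon^2(\beta^*-\cB),\label{eq:G}\\
H(q)&:=q\vbeta+r^*,\label{eq:H}
\end{align}
where $r_i^*:=\tc_i$ for $i\in J$ and $r_i^*:=\tc_i-\rho^*$ otherwise. The payoff is therefore
\begin{equation}\label{eq:p}
p=q\vbeta+r^o,\qquad r^o_i=\begin{cases}-c_n,& i\in J,\\ -c_n-\rho^*,& i\notin J.\end{cases}
\end{equation}

The closed loop is locally Lipschitz on $\mathbb{Y}$.\footnote{Projecting $x$ onto $\mathbb{X}$ extends it to a locally Lipschitz vector field on the open set $\{I>0\}$.} Solutions stay in $\mathbb{Y}$ because (EDM) preserves $\mathbb{X}$, $\dot I\geq-\sigma I$, $\dot R>0$ when $R=0$, and $\dot I+\dot R\leq0$ when $I+R=1$. Since $I(t)\geq I(0)e^{-\sigma t}$, the derivative $\dot q$ is bounded on bounded time intervals, so solutions exist for all $t\geq0$.

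\subsection{Assumptions on the protocol}

Let $\sM(p):=\arg\max_{x\in\mathbb{X}}p'x$ be the set of best responses to $p$. The next assumption collects Nash stationarity, $\delta$-passivity and the scaling hypothesis of~\cite{MCL}.

\begin{assumption}\label{as:protocol}
There are functions $\cS,\cP:\mathbb{X}\times\mathbb{R}^n\to\mathbb{R}_{\geq0}$, with $\cS$ differentiable and $\cP$ continuous, such that for all $x\in\mathbb{X}$ and $p,u\in\mathbb{R}^n$:
\begin{subequations}
\begin{gather}
\frac{\partial\cS}{\partial x}(x,p)\,\cV(x,p)+\frac{\partial\cS}{\partial p}(x,p)\,u\leq-\cP(x,p)+u'\cV(x,p),\label{eq:passive}\\
\cS(x,p)=0\iff\cP(x,p)=0\iff\cV(x,p)=0\iff x\in\sM(p),\label{eq:zeros}\\
\cP(x,\lambda p)\geq\cP(x,p)\quad\text{for all }\lambda\geq1.\label{eq:scale}
\end{gather}
\end{subequations}
\end{assumption}

\subsection{The Lyapunov function and its dissipation}

Put $a:=\cB(I-\hat I)$ and $b:=\cB(R-\hat R)$. The Lyapunov function of~\cite{MCL} is
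\[
\cL(\cY):=\cS(x,q\vbeta+r^o)+\sS(z),\qquad
\sS(z):=a+\cB\hat I\ln\frac{\hat I}{I}+\frac{b^2}{2\gamma}+\frac{\upsilon^2}{2}(\cB-\beta^*)^2.
\]

\begin{remark}\label{rem:S}
The function $\sS$ is nonnegative, vanishes exactly when $(I,R,\cB)=(I^*,R^*,\beta^*)$, and has compact sublevel sets in $\mathbb{D}$.
\end{remark}

Indeed, its first two terms add up to $\cB\hat I\,(w-1-\ln w)$ with $w=I/\hat I$. This is positive unless $I=\hat I$. It tends to infinity as $I\to0$, uniformly in $x$, because $\cB$ and $\hat I$ lie between positive constants.

We now differentiate. Since $a+b=\sigma-\cB(1-I-R)$ and $\gamma\hat I=\omega\hat R$, the epidemic equations read $\dot I=-(a+b)I$ and $\cB\dot R=\gamma a-\omega b$. Regard $\sS$ as a function of $(I,R,\cB)$. Using $\cB\hat I=\eta(\cB-\sigma)$, $\cB\hat R=(1-\eta)(\cB-\sigma)$ and $\cB\,d\hat I/d\cB=\eta-\hat I$, we find $\partial_I\sS=a/I$, $\partial_R\sS=\cB b/\gamma$ and
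\[
\partial_{\cB}\sS=(I-\eta)+\eta\ln\frac{\hat I}{I}+(\eta-\hat I)+\frac{b}{\gamma}(R-1+\eta)+\upsilon^2(\cB-\beta^*)=-G.
\]
Hence
\begin{equation}\label{eq:Sdot}
\dot{\sS}=-a^2-\frac{\omega}{\gamma}b^2-G\dot{\cB}.
\end{equation}
Taking $u=\dot p=G\vbeta$ in~\eqref{eq:passive} gives $\dot{\cS}\leq-\cP+G\dot{\cB}$. Adding the two, we obtain
\begin{equation}\label{eq:Ldot}
\dot{\cL}\leq-\cW(z,p),\qquad \cW(z,p):=\cP(x,p)+a^2+\frac{\omega}{\gamma}b^2\geq0.
\end{equation}
We view $\cW$ as a continuous function on all of $\mathbb{D}\times\mathbb{R}^n$. By~\eqref{eq:G} and~\eqref{eq:zeros}, for every $(z,p)$ in this set,
\begin{equation}\label{eq:W0}
\cW(z,p)=0\quad\Longrightarrow\quad x\in\sM(p),\quad (I,R)=(\hat I,\hat R),\quad G(z)=\upsilon^2(\beta^*-\cB).
\end{equation}

\subsection{The stability concept and main result}

Accumulation points of a solution are understood as $t\to\infty$. The following is the stability concept of~\cite{MCL}.

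\begin{definition}
We call $\mathbb{E}\subset\mathbb{Y}$ globally asymptotically stable {\bf (GAS)} when:
{\bf (GASa)}~$\mathbb{E}$ is the zero set of $\cL$;
{\bf (GASb)}~every solution in $\mathbb{Y}$ has an accumulation point in $\mathbb{E}$; and
{\bf (GASc)}~no such solution has an accumulation point outside $\mathbb{E}$.
\end{definition}

\begin{theorem}[Martins, Cert\'orio and La]\label{thm:main}
Let $\upsilon>0$, $\rho^*>0$ and $c^*\in(0,\tc_1)$, and let Assumptions~\ref{as:cost} and~\ref{as:protocol} hold. Then
\[
\mathbb{E}^*:=\{(I^*,R^*,x^*)\}\times\mathfrak{Q}^*,\qquad
\mathfrak{Q}^*:=\begin{cases}\{0\}&\text{in Case~I},\\[3pt]
\Big[-\dfrac{\rho^*}{\beta^*-\vbeta_1},\ \dfrac{\rho^*}{\vbeta_n-\beta^*}\Big]&\text{in Case~II},\end{cases}
\]
is GAS for (EDM) and (EPG) with the mechanism~\eqref{eq:G}--\eqref{eq:H}. Moreover, the distance from $\cY(t)$ to $\mathbb{E}^*$ tends to zero for every $\cY(0)\in\mathbb{Y}$.
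\end{theorem}

In particular, $(I,R,x)\to(I^*,R^*,x^*)$. The planner's cost is $r'x=q\cB+x'r^*$, so its upper limit is at most $c^*+\beta^*\max\mathfrak{Q}^*$, which equals $c^*$ in Case~I.

\begin{remark}{\bf (Relation to the original statement)}
In~\cite{MCL} the state is written as $(\cB I,\cB R,x,q)$. This change of coordinates is a homeomorphism and does not affect the statement. That paper also requires $\cP$ to be Lipschitz and imposes a lower bound on $\rho^*$ in Case~II. We need neither condition.
\end{remark}

\subsection{Proving Theorem~\ref{thm:main}: outline}

If the dissipation $\cW$ vanishes at the limiting payoff $\vbeta$, then all agents use the riskiest strategy, and $G<0$ by~\eqref{eq:W0}. At the payoff $-\vbeta$ they all use the safest one, and $G>0$. Compactness turns this into a positive lower bound on $\cW$ whenever $|q|$ is large and not decreasing. Since $\dot q$ is bounded, we get constants $k$ and $\zeta$ with
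\begin{equation}\label{eq:key}
\frac{d}{dt}\big(|q|+k\cL\big)\leq0\qquad\text{whenever }|q|>\zeta.
\end{equation}
Thus $q$ is bounded. On the limit set, $\dot q$ is the constant $\upsilon^2(\beta^*-\cB)$, which must then be zero. Appendix~\ref{sec:proof} gives the proof.

\section{Using $\cL$ to bound the rewards}\label{sec:bounds}

The proof of Theorem~\ref{thm:main} does not depend on this section.

\subsection{An anytime bound}

Step~2 of Appendix~\ref{sec:proof} shows that for each $\alpha\geq0$ there are constants $k$ and $\zeta$ such that all solutions with $\cL(\cY(0))\leq\alpha$ satisfy
\begin{equation}\label{eq:bound}
|q(t)|\leq\max\{|q(0)|,\zeta\}+k\alpha,\qquad t\geq0.
\end{equation}
By~\eqref{eq:H}, this bounds the rewards and the planner's cost at all times. The argument in~\cite{MCL} bounds $q$ after a waiting time that depends on the solution. Our constants do depend on the protocol, through $\cP$.

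\subsection{On the scaling hypothesis}

We use~\eqref{eq:scale} once. It cannot be dropped, even for protocols with \emph{positive correlation}, meaning that $p'\cV(x,p)>0$ whenever $\cV(x,p)\neq0$.

\begin{proposition}\label{prop:example}
Let $n=2$ and $\cT_{ij}(x,p)=\phi([p_j-p_i]_+)$, where $\phi(\nu):=\nu e^{-\nu}$ and $[\nu]_+:=\max\{\nu,0\}$. This protocol has positive correlation and satisfies Assumption~\ref{as:protocol} except for~\eqref{eq:scale}. For every choice of the other parameters, some solution has $q(t)\to\infty$.
\end{proposition}

\noindent{\bf Proof:} With $d:=p_2-p_1$ and $\Phi(\nu):=\int_0^\nu\phi$, take the standard functions for pairwise comparison protocols~\cite{HS}:
\[
\cS=x_1\Phi([d]_+)+x_2\Phi([-d]_+),\qquad \cP=\phi(|d|)\,\cS.
\]
Since $\cV_2=-\cV_1=x_1\phi([d]_+)-x_2\phi([-d]_+)$, condition~\eqref{eq:passive} holds with equality, and $p'\cV\geq0$. Each of $\cS$, $\cP$, $\cV$ and $p'\cV$ vanishes exactly when $x_1[d]_+=x_2[-d]_+=0$, that is, when $x\in\sM(p)$.

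Let $F$ be $\sS$ with $\beta^*$ replaced by $\vbeta_1$. It has compact sublevel sets and a single zero $z^o$, at which $G(z^o)=\upsilon^2(\beta^*-\vbeta_1)=:2\mu>0$. Choose $\epsilon>0$ so that $G\geq\mu$ on $\{F\leq\epsilon\}$. Put $\Delta:=\vbeta_2-\vbeta_1$, so that $d=\Delta q$ by~\eqref{eq:p}. Start at $z^o$, with $q(0)>0$ so large that $\int_{\Delta q(0)}^\infty\phi<\epsilon$.

As long as $F\leq\epsilon$, we have $\dot q=G\geq\mu$ and $0\leq\dot{\cB}\leq\Delta\phi(\Delta q)$. Hence~\eqref{eq:Sdot} gives
\[
\dot F\leq(2\mu-G)\dot{\cB}\leq G\dot{\cB}\leq\Delta\phi(\Delta q)\,\dot q,
\]
and so $F\leq\int_{\Delta q(0)}^\infty\phi<\epsilon$. Therefore $F$ never reaches $\epsilon$, and $q(t)\geq\mu t$ for all $t$. $\square$

\section{Conclusions}\label{sec:conclusions}

The stability theorem for epidemic population games follows from the dissipation inequality~\eqref{eq:Ldot} and two uses of~\eqref{eq:W0}. The first, at the limiting payoffs $\pm\vbeta$, bounds the state of the payoff mechanism. The second, on the limit set, identifies the limit.

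\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent{\bf Proof structure:} {\bf Step~1} finds the zeros of $\cL$, {\bf Step~2} bounds $q$, and {\bf Step~3} shows that $\cL$ vanishes on the limit set.

We use one textbook fact~\cite[Lemma~4.1]{Khalil}. If a solution of a locally Lipschitz autonomous system remains in a compact subset of the domain, then its set of accumulation points is nonempty, compact and invariant, and its distance to that set tends to zero.

\subsection{Step 1: showing that $\mathbb{E}^*$ is the zero set of $\cL$}

By Remark~\ref{rem:S} and~\eqref{eq:zeros}, $\cL=0$ exactly when $(I,R,\cB)=(I^*,R^*,\beta^*)$ and $x\in\sM(p)$, where $p=q\vbeta+r^o$. In that case $\vbeta'x=\vbeta'x^*$, so~\eqref{eq:p} gives
\[
0\leq p'(x-x^*)=-\rho^*\sum_{i\notin J}x_i.
\]
Thus $x$ is supported in $J$. As $|J|\leq2$, the equations $\sum_ix_i=1$ and $\vbeta'x=\beta^*$ force $x=x^*$.

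Finally, $x^*\in\sM(p)$ means that $p_i$ is maximal for every $i\in J$. In Case~I this requires $p_{i^*}=p_{i^*+1}$, and holds exactly when $q=0$. In Case~II it says that $q(\vbeta_j-\beta^*)\leq\rho^*$ for all $j$, which is the condition $q\in\mathfrak{Q}^*$. This proves (GASa).

\subsection{Step 2: proving that $q$ is bounded}

Let $\cL(\cY(0))\leq\alpha$. By~\eqref{eq:Ldot} and Remark~\ref{rem:S}, $z(t)$ stays in the compact set $\mathbb{K}:=\{z\in\mathbb{D}\mid\sS(z)\leq\alpha\}$. Consider the compact set
\[
\mathbb{A}:=\{(z,s)\in\mathbb{K}\times\{-1,1\}\mid sG(z)\geq0\}.
\]
We have $\cW(z,s\vbeta)>0$ on $\mathbb{A}$. Otherwise, by~\eqref{eq:W0}, $x$ would maximize $s\vbeta'x$. Since $\vbeta_1<\beta^*<\vbeta_n$, this would give $sG(z)=\upsilon^2s(\beta^*-\cB)<0$.

By continuity and compactness, there are $m>0$ and $\zeta\geq1$ such that
\[
\cW(z,s\vbeta+\theta r^o)\geq m\qquad\text{for all }(z,s)\in\mathbb{A}\text{ and }0\leq\theta\leq1/\zeta.
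\]
Put $k:=\max_{\mathbb{K}}|G|/m$. Take a time at which $|q|>\zeta$, and let $s$ be the sign of $q$, so that $\frac{d}{dt}|q|=sG(z)$. If $sG(z)<0$, then~\eqref{eq:key} holds because $\dot{\cL}\leq0$. Otherwise $(z,s)\in\mathbb{A}$, and~\eqref{eq:Ldot} and~\eqref{eq:scale} give
\[
-k\dot{\cL}\ \geq\ k\,\cW(z,q\vbeta+r^o)\ \geq\ k\,\cW\big(z,s\vbeta+r^o/|q|\big)\ \geq\ km\ \geq\ sG(z).
\]
So~\eqref{eq:key} holds in this case too.

Each maximal time interval on which $|q|>\zeta$ begins at time $0$ or with $|q|=\zeta$. On it, $|q|+k\cL$ does not increase, and $0\leq\cL\leq\alpha$. Hence $|q(t)|\leq\max\{|q(0)|,\zeta\}+k\alpha$ for all $t\geq0$.

\subsection{Step 3: showing that $\mathbb{E}^*$ satisfies (GASb) and (GASc)}

By Step~2, $\cY(t)$ remains in a compact subset of $\mathbb{Y}$. It therefore approaches its set $\Omega$ of accumulation points, which is nonempty, compact and invariant. Since $\cL$ is continuous and $\cL(\cY(t))$ is nonincreasing, $\cL$ is constant on $\Omega$.

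Along any solution in $\Omega$, inequality~\eqref{eq:Ldot} then forces $\cW=0$. By~\eqref{eq:W0} and~\eqref{eq:zeros}, that solution satisfies
\[
\dot x=0,\qquad \cS=0,\qquad (I,R)=(\hat I,\hat R),\qquad \dot q=\upsilon^2(\beta^*-\cB).
\]
So $\dot q$ is constant, and the constant is zero because $\Omega$ is bounded. Thus $\cB=\beta^*$, which gives $\cL=0$. By Step~1, $\Omega\subset\mathbb{E}^*$. This proves (GASb), (GASc) and the convergence of $\cY(t)$ to $\mathbb{E}^*$. $\square$

\end{document}
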